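\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\RVB}{\ket{\mathrm{RVB}}}

\begin{document}

\title{Exact Preparation of a Quantum Spin Liquid in a Dual-Species Atomic Array on Kagome Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg atoms on the links of a Kagome lattice are a leading platform for the simulation of a quantum spin liquid (QSL). The laser sweeps studied so far, with one or two atomic species, produce approximate spin liquids of limited size. In this work we prove that two species make exact preparation possible at any size. We place Rb and Cs atoms in alternating stripes and drive each species with a spatially uniform field. In the Rydberg blockade model, four fixed pulse sequences, two of which are repeated, turn the unexcited array into the equal superposition of all dimer coverings. No auxiliary atoms, local addressing, atom transport or measurements are used. For a square array of $N$ atoms the duration is proportional to $\sqrt N$, and we show that this scaling is optimal. The Kitaev-Preskill entropy of the final state is exactly $\ln2$, and its closed diagonal and off-diagonal strings have unit modulus. We also treat the van der Waals interaction, with the published Rb and Cs coefficients. With all tails retained, the same state is exactly reachable at every size, although we do not bound the time in this case. With the tails cut off at any fixed distance, it is reached to any fixed accuracy in almost optimal time.
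\end{abstract}

\maketitle

\section{Introduction}

Arrays of neutral atoms in optical tweezers serve as programmable simulators of quantum matter~\cite{Browaeys}. Their main resource is the Rydberg blockade~\cite{Jaksch}, which acts as a local constraint on the excitations. Suitable constraints can give rise to a quantum spin liquid (QSL), a state with long-range entanglement and no local order~\cite{Savary}.

For atoms on the links of a Kagome lattice, the blockade turns excitations into hard-core dimers. The equal superposition of all dimer coverings is called the resonating valence bond (RVB) state, and it is an ideal $\mathbb Z_2$ spin liquid~\cite{Misguich}. A QSL phase was predicted numerically in the blockade model on this lattice~\cite{Verresen}, and its signatures were observed after a sweep of the detuning~\cite{Semeghini}. Calculations indicate that the van der Waals (vdW) tails remove the QSL from the ground-state phase diagram~\cite{Verresen,Schroeder}. Gapped topological ground states have been established rigorously for other, specially designed blockade structures~\cite{Maier,Fell}.

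On the Kagome lattice, attention has therefore turned to dynamical preparation. Giudici \textit{et al.}~\cite{Giudici} obtained an RVB fidelity of $0.99$ for $N=48$ atoms in the blockade model, with a best sweep time that grew in proportion to $N$. Sweeps are understood to produce finite regions of spin liquid, called lakes~\cite{Sahay}. Optimized pulses shortened their preparation by almost an order of magnitude in simulations of 36 atoms~\cite{Gjonbalaj}. Simulations with vdW tails~\cite{Mauron,Vu} have reached 384 atoms, where the best lake spans about half of the array~\cite{Vu}. These results are numerical, and the prepared states are approximate.

Dual-species arrays add a second global control~\cite{Anand}. They have been proposed for universal computation~\cite{CesaPichler} and for discrete local dynamics~\cite{Cesa} on layouts with auxiliary atoms, and for preparing topological order by measurement~\cite{VTV}. Farouk \textit{et al.}~\cite{Farouk} proposed to prepare a QSL in a Rb-Cs array on the Kagome lattice, and simulated a sweep-hold-sweep protocol for $N\le30$. They reported a positive topological entanglement entropy, which varies with the detunings and is not quantized. The closed off-diagonal string, which measures the coherence between dimer coverings, was at most about $0.017$ at the end of their sweep.

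In this paper we prove that a Rb-Cs array on this lattice can be driven into the RVB state itself, for arbitrarily large $N$. The topological entropy is then $\ln 2$ and the closed off-diagonal strings equal $1$. In the blockade model the preparation is exact and takes a time proportional to the side of the array (Theorem~\ref{thm:main}), which is optimal up to a constant factor (Theorem~\ref{thm:lower}). Theorem~\ref{thm:vdw} extends the preparation to the vdW coefficients of Ref.~\cite{Farouk}. To our knowledge, these are the first rigorous protocols for this state that use only global pulses on the undecorated lattice.

We build on three earlier ideas. Ho and Hsieh~\cite{HoHsieh} prepared the toric code in linear time by reducing it to independent Ising chains, assuming that its four-spin interaction can be applied directly. A periodically kicked Ising chain is known to reflect its own state~\cite{Raussendorf}. Closed trajectories of one species can imprint conditional phases on the other~\cite{CesaPichler,Cesa}. Our contribution is to find such chains inside the blockaded Kagome array, and to show that the two lasers generate the required operations exactly.

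Section~\ref{sec:system} defines the array. In section~\ref{sec:qsl} we construct the protocol, first in the blockade model and then with vdW interactions. Section~\ref{sec:entropy} gives the correlations and the topological entropy. In section~\ref{sec:strings} we evaluate the string operators and use them to bound the preparation time from below. Section~\ref{sec:conclusion} contains our conclusions. The longer proofs are in the appendices.

\section{Quantum system\label{sec:system}}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.866cm,line width=1pt]
\foreach \y in {0,2,4,6}{\foreach \x in {0,4,8}{
  \draw[blue] (\x,\y)--++(2,0);
  \draw[orange] (\x+2,\y)--++(2,0);}}
\foreach \y in {0,4}{\foreach \x in {2,6,10}{
  \draw[orange] (\x,\y)--++(2,2) (\x+2,\y)--++(-2,2);}}
\foreach \x in {4,8}{
  \draw[blue] (\x,2)--++(2,2) (\x+2,2)--++(-2,2);}
\foreach \y in {0,2,4,6}{\draw[fill=white] (0,\y) circle (2.5pt);}
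\end{tikzpicture}
\caption{The array with $L=3$ and $M=2$. Each blue link carries one Rb atom and each orange link one Cs atom. Only the circled vertices may remain uncovered in the target state.}
\label{fig:array}
\end{figure}

We consider the rectangular piece of the Kagome lattice shown in Fig.~\ref{fig:array}, with $L\ge2$ and $M\ge1$. The links have length $2a$, and an atom sits at the midpoint of each link. There are $2M$ horizontal lines, with vertices
\begin{equation}
v(\ell,k)=(2k,\,2\sqrt3\,\ell)\,a,\quad 1\le \ell\le 2M,\ \ 0\le k\le 2L .
\end{equation}
The link from $v(\ell,k-1)$ to $v(\ell,k)$ is the $k$th \textit{rim} of line $\ell$. It carries Rb for odd $k$ and Cs for even $k$.

A \textit{bowtie} consists of two rims, one above the other, and four \textit{spokes} that join their ends, the \textit{tips}, to a central vertex. Its six atoms belong to one species. The Cs bowtie $(y,j)$, with $1\le y\le M$ and $1\le j\le L$, contains the rims $k=2j$ of lines $2y-1$ and $2y$. The Rb bowties contain the rims $k=2j-1$ of lines $2y$ and $2y+1$, with $1\le y<M$ and $2\le j\le L$. The remaining Rb atoms are the \textit{stubs} $k=1$ and the \textit{border rims} on the first and last lines. The number of atoms is $N=8LM+4(L-1)(M-1)$. We refer to bowties, stubs and border rims as \textit{clusters}. Two clusters of the same species never share a vertex.

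Each atom has a ground state $\ket g$ and a Rydberg state $\ket r$. Let $\sigma_i^+=\ket r_i\langle g|$ and $n_i=\ket r_i\langle r|$. For a species $s$, put $S_s^+=\sum_{i\in s}\sigma_i^+$ and $N_s=\sum_{i\in s}n_i$. The Hamiltonian is
\begin{equation}
H=\sum_s\Big[\frac{\Omega_s(t)}2(S_s^++S_s^-)-\Delta_s(t)N_s\Big]+H_{\rm int},
\label{eq:H}
\end{equation}
where $H_{\rm int}=\sum_{i<j}V_{ij}n_in_j$. Here $V_{ij}=C_s/r_{ij}^6$ within species $s$, and $V_{ij}=C_\times/r_{ij}^6$ between the species. The four controls are real, piecewise constant, and bounded in modulus by a fixed $\Omega_0>0$. Reference~\cite{Farouk} used a common envelope for the two Rabi frequencies. We switch them independently, since they come from different lasers. Spontaneous decay and atomic motion are neglected.

Write $i\sim j$ if the two links share a vertex. Such atoms are at distance $a$, $\sqrt3a$ or $2a$, and all other pairs are at least $\sqrt7a$ apart. In the \textit{blockade model}~\cite{Verresen,Giudici} the former interactions are infinite and the latter are dropped:
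\begin{equation}
\begin{split}
H_{\rm b}&=\sum_s\Big[\frac{\Omega_s(t)}2(B_s+B_s^\dagger)-\Delta_s(t)N_s\Big],\\
B_s&=\sum_{i\in s}\sigma_i^+\prod_{j\sim i}(1-n_j).
\end{split}
\label{eq:Hb}
\end{equation}
An excited atom is a \textit{dimer}, which covers both ends of its link. A \textit{dimer configuration} covers no vertex twice. A \textit{covering} is a dimer configuration that covers every vertex, except possibly the outer ends $v(\ell,0)$ of the stubs. The initial state is $\ket{\psi_0}=\ket g^{\otimes N}$, and the target is the normalized state
\begin{equation}
\RVB\propto\sum_{\text{coverings }c}\ket c .
\end{equation}

\section{\texorpdfstring{$\mathbb Z_2$}{Z2} Quantum Spin Liquid\label{sec:qsl}}

\subsection{Blockade model}

\begin{theorem}\label{thm:main}
There are four finite sequences of rectangular global pulses, independent of $L$ and $M$, whose evolution operators $U_I,U_G,U_K,U_F$ under Eq.~\eqref{eq:Hb} satisfy
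\begin{equation}
U_F\,(U_KU_G)^L\,U_I\ket{\psi_0}=e^{i\varphi}\RVB
\label{eq:protocol}
\end{equation}
for all $L$ and $M$, where $\varphi$ is an overall phase. The duration is $T=(c_0+c_1L)/\Omega_0$, with absolute constants $c_0$ and $c_1$.
\end{theorem}

We first describe what one laser can do. While one species is driven, the dimers of the other are frozen. Each driven bowtie then evolves independently, and its dynamics depends only on which of its tips are \textit{free}, i.e., not covered by the other species. Without free tips it does not evolve at all. Otherwise its empty state $\ket0$ evolves in one of five invariant spaces. We list their bases, in which every state is a normalized equal superposition of the stated configurations.
\begin{itemize}
\item $\mathcal V_1$, $\mathcal V_2$, $\mathcal V_2'$: one free tip, two free tips on different rims, and two free tips on the same rim. The basis is $\ket0$ and the one-dimer state $\ket e$.
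\item $\mathcal V_3$: three free tips. One rim is available, and we call the spoke to the third tip unpaired. The basis is $\ket0$, $\ket{e_1}$ (the rim or the unpaired spoke), $\ket{e_2}$ (one of the other two spokes), and $\ket f$ (the rim and the unpaired spoke).
\item $\mathcal V_4$: four free tips. The basis is $\ket0$, $\ket{e_1}$ (one rim), $\ket{e_2}$ (one spoke), $\ket{f_1}$ (both rims), and $\ket{f_2}$ (a spoke and the opposite rim).
\end{itemize}
An unblocked stub or border rim evolves as $\mathcal V_1$.

\begin{lemma}\label{lem:control}
Choose a unit vector in each of the five spaces. There is a finite pulse sequence on one species that takes $\ket0$ to the chosen vector, including its phase, in all five spaces at once.
\end{lemma}

The proof is in Appendix~\ref{app:algebra}. We now construct the four sequences of Theorem~\ref{thm:main}.

\textit{Encoding.} Let $\mathcal D$ be spanned by the dimer configurations in which no Cs atom is excited and the center of every Rb bowtie is covered. For each tip $v$ of a Cs bowtie, put $z_v=1$ if $v$ is covered and $z_v=0$ otherwise. A Rb bowtie has eight states in $\mathcal D$: one of four spokes, with or without the opposite rim. They correspond one-to-one to the odd-parity assignments of its four bits. A border rim has two equal bits, and a stub has one unconstrained bit.

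Let $K_{\ell,j}$ flip the bits at the ends of the Rb rim $k=2j-1$ of line $\ell$. It flips one bit for a stub and two bits otherwise, so it is well defined on $\mathcal D$. For each Cs bowtie define
\begin{equation}
G_{y,j}=-\prod_{\text{tips }v\text{ of }(y,j)}(-1)^{z_v}.
\end{equation}
Thus $G_{y,j}=1$ exactly when the number of free tips is odd. In that case there is exactly one way to cover the center and the free tips by Cs dimers, namely $\ket e\in\mathcal V_1$ or $\ket f\in\mathcal V_3$. If the number is even, there is none. Hence coverings correspond one-to-one to the basis states of $\mathcal D$ with all $G_{y,j}=1$.

\textit{The sequences.} Lemma~\ref{lem:control} gives three of them directly.

The sequence $U_I$ acts on Rb. It takes $\ket0$ to $(\ket{e_2}+\ket{f_2})/\sqrt2$ in $\mathcal V_4$ and to $(\ket0+\ket e)/\sqrt2$ in $\mathcal V_1$. Then $U_I\ket{\psi_0}=\ket+$ is the equal superposition of all basis states of $\mathcal D$, and it has all $K_{\ell,j}=1$.

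The sequence $U_F$ acts on Cs. It takes $\ket0$ to $\ket e$ in $\mathcal V_1$ and to $\ket f$ in $\mathcal V_3$. By the correspondence above,
\begin{equation}
U_F\prod_{y,j}(1+G_{y,j})\ket+\propto\RVB .
\label{eq:fill}
\end{equation}

The sequence $U_G$ also acts on Cs. It takes $\ket0$ to $i\ket0$ in $\mathcal V_1$ and $\mathcal V_3$, and to $\ket0$ in the other spaces. On $\mathcal D$, up to an overall phase,
\begin{equation}
U_G=\exp\Big(\frac{i\pi}4\sum_{y,j}G_{y,j}\Big).
\end{equation}

The fourth sequence uses both lasers. The Cs atoms imprint phases that distinguish the spokes of a Rb bowtie from its rims. Appendix~\ref{app:algebra} shows that this is sufficient:

\begin{lemma}\label{lem:K}
There is a finite pulse sequence, independent of $L$ and $M$, that preserves $\mathcal D$ and acts on it, up to an overall phase, as
\begin{equation}
U_K=\exp\Big(\frac{i\pi}8\sum_{\ell,j}K_{\ell,j}\Big).
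\end{equation}
\end{lemma}

\textit{Reduction to chains.} For $\ell=2y-1$ or $2y$, the operator $K_{\ell,j}$ anticommutes with $G_{y,j}$ and, if $j>1$, with $G_{y,j-1}$. It commutes with all other $G$. Consider the states $\ket\tau=\prod G_{y,j}^{\tau_{y,j}}\ket+$, with $\tau_{y,j}\in\{0,1\}$. For both values of $\ell$,
\begin{equation}
K_{\ell,j}\ket\tau=(-1)^{\tau_{y,j-1}+\tau_{y,j}}\ket\tau,\qquad \tau_{y,0}=0 .
\end{equation}
Their span $\mathcal S$ is therefore invariant under $U_G$ and $U_K$, and $K_{2y-1,j}=K_{2y,j}$ on $\mathcal S$. Operators with different $y$ commute, so each row is an independent Ising chain with one fixed end.

Fix a row, and put $O_{2j-1}=K_{2y,j}$ and $O_{2j}=G_{y,j}$. Consecutive operators in the list $O_1,\dots,O_{2L}$ anticommute, and all other pairs commute. On this row, $U_K$ is the product of $e^{i\pi O_k/4}$ over odd $k$, and $U_G$ is the same product over even $k$.

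\textit{Reflection of the chains.} Introduce Majorana operators by
\begin{equation}
\chi_1=\prod_jG_{y,j},\qquad \chi_{k+1}=iO_k\chi_k\quad(1\le k\le2L).
\end{equation}
By induction, $\chi_k$ is Hermitian and squares to one. It anticommutes with $O_{k-1}$ and $O_k$, where these exist, and commutes with the rest of the list. Consequently $O_k=i\chi_k\chi_{k+1}=-i\chi_{k+1}\chi_k$. Conjugation by $e^{i\pi O_k/4}$ sends $\chi_k\to\chi_{k+1}$ and $\chi_{k+1}\to-\chi_k$, and fixes the other $\chi$.

Follow $\chi_k$ through the $2L+1$ layers of $W=(U_KU_G)^LU_K$. Its index moves one step per layer, initially upwards if $k$ is odd and downwards if $k$ is even. At the end of the chain it waits for one layer and then turns back. In both cases it makes $k-1$ steps down and $2L+1-k$ steps up. Therefore
\begin{equation}
\begin{split}
W\chi_kW^\dagger&=(-1)^{k-1}\chi_{2L+2-k},\\
WO_kW^\dagger&=O_{2L+1-k}.
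\end{split}
\end{equation}
This exchanges the operators $K$ and $G$. Since $\ket+$ has all $K=1$, the state $W\ket+$ has all $G=1$. It lies in $\mathcal S$, so it is proportional to $\prod(1+G_{y,j})\ket+$. The first layer $U_K$ multiplies $\ket+$ by a phase and may be omitted. Equation~\eqref{eq:fill} now gives Eq.~\eqref{eq:protocol}, which proves Theorem~\ref{thm:main}.

\subsection{Van der Waals interaction}

The blockade model is not a limit of Eq.~\eqref{eq:H} for any choice of $a$. For one species, the strongest neglected interaction is always $64/343$ of the weakest retained one. We show that modulated pulses nevertheless reproduce the blockade dynamics. We assume $C_s>0$ and
\begin{equation}
1\le C_\times/C_s\le1.58\qquad(s=\text{Rb},\text{Cs}).
\label{eq:ratio}
\end{equation}
For the $81S_{1/2}$ states, Ref.~\cite{Farouk} gives $(C_{\rm Rb},C_{\rm Cs},C_\times)=2\pi\times(2550,2350,3700)$~GHz\,$\mu$m$^6$. These values satisfy Eq.~\eqref{eq:ratio}.

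\begin{theorem}\label{thm:vdw}
Consider the Hamiltonian~\eqref{eq:H} under condition~\eqref{eq:ratio}, with any $a>0$ and $\Omega_0>0$.

(a) With all vdW tails retained, for every $L$ and $M$ a finite sequence of global pulses takes $\ket{\psi_0}$ exactly to $\RVB$, up to a phase.

(b) Let the interaction be cut off beyond a fixed distance $R\ge2a$, and let the three coefficients have rational ratios. For every integer $p\ge1$ and $0<\varepsilon<1$, the same target is reached with error at most $\varepsilon$ in norm in time
\begin{equation}
T\le c\,L\,(LN/\varepsilon)^{1/p}.
\end{equation}
The constant $c$ is independent of $L$, $M$ and $\varepsilon$.
\end{theorem}

For $M=L$ and fixed accuracy, part (b) gives $T=O(L^{1+3/p})$ with arbitrarily large $p$. The error refers to the state of the whole array.

The proof rests on a separation of transition frequencies. Let $h_i=\sum_{j\ne i}V_{ij}n_j$ be the interaction shift of atom $i$, and let $h_s^*=C_s/(2a)^6$.

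\begin{lemma}\label{lem:gap}
Assume Eq.~\eqref{eq:ratio}, with or without the cutoff. In every dimer configuration, an atom $i$ of species $s$ has $h_i<h_s^*$ if and only if no atom $j\sim i$ is excited.
\end{lemma}

This is proved in Appendix~\ref{app:gap}. Consider the low-frequency part of the laser coupling,
\begin{equation}
\tilde B_s=\sum_{i\in s}\sigma_i^+\,\mathbf 1[h_i<h_s^*].
\end{equation}
By Lemma~\ref{lem:gap}, $\tilde B_s$ and $\tilde B_s^\dagger$ preserve the span of the dimer configurations, and there they coincide with $B_s$ and $B_s^\dagger$. The sequences of Theorem~\ref{thm:main} are products of factors $e^{i\theta(B_s+B_s^\dagger)}$ and $e^{i\theta N_s}$ (Appendix~\ref{app:algebra}). It is therefore enough to realize the same product with $\tilde B_s$ in place of $B_s$. This is done in Appendix~\ref{app:vdw}.

\section{Correlations and Kitaev-Preskill Entropy\label{sec:entropy}}

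The correlations and entropy of the Kagome RVB state are known~\cite{Misguich,Furukawa}. We check them for our boundary conditions, using the arrow representation of Ref.~\cite{Elser}.

Call the triangles, border rims and stubs \textit{cells}. A covering assigns each vertex, other than the $v(\ell,0)$, to the cell whose dimer covers it. The only constraint is that each cell other than a stub receives an even number of vertices. Each such assignment arises from exactly one covering.

Let $\mathbb A$ be a set of triangles with $b(\mathbb A)$ connected components, such that every component of its complement contains a stub. Let $\partial\mathbb A$ be the set of vertices shared with the complement, and fix their assignment. The remaining constraints are linear over $\mathbb Z_2$. In each component of $\mathbb A$ they are solvable exactly when one parity condition on its boundary holds. In the complement they are always solvable, because a parity defect can be moved to a stub. By linearity, the number of solutions on either side is the same for all admissible boundary assignments. Different assignments give orthogonal states on both sides. The Schmidt spectrum is therefore flat, and
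\begin{equation}
S_{\mathbb A}=\big(|\partial\mathbb A|-b(\mathbb A)\big)\ln2 .
\label{eq:entropy}
\end{equation}

For one bulk triangle, Eq.~\eqref{eq:entropy} gives $\ln4$. Its four states are thus equally likely, and $\langle n_i\rangle=1/4$. Two bulk triangles without a common vertex have zero mutual information, so the correlation length vanishes. The mutual information between $\mathbb A$ and its complement is $2S_{\mathbb A}$, which is an exact area law.

Now divide a bulk disk of triangles into three connected, mutually adjacent sectors. In the Kitaev-Preskill combination~\cite{KP} each boundary vertex appears twice with each sign, and all seven regions have $b=1$. Hence
\begin{equation}
\begin{split}
-\gamma={}&S_{\mathbb A}+S_{\mathbb B}+S_{\mathbb C}-S_{\mathbb{AB}}-S_{\mathbb{AC}}-S_{\mathbb{BC}}\\
&+S_{\mathbb{ABC}}=-\ln2 .
\end{split}
\end{equation}
This holds for every size of the disk.

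\section{Topological String Operators\label{sec:strings}}

We use the string operators of Ref.~\cite{Verresen}, in the bulk of the array. For a vertex $v$ of a triangle $t$, let $Z_{t,v}$ be the product of $1-2n_i$ over the two links of $t$ at $v$. For a link $e$ of $t$, let $X_e$ exchange the empty triangle with the dimer on $e$, and exchange the other two dimers with each other. On states with two or three excitations in $t$, let it act in the same way on the unexcited links. The $X_e$ commute and square to one. Each $X_e$ anticommutes with $Z_{t,v}$ at the two ends of $e$, and commutes with all other $Z$.

The closed diagonal string around a disk $\mathbb A$ is the product of $Z_{t,v}$ over $v\in\partial\mathbb A$, with $t\in\mathbb A$. Since $\prod_{v\in t}Z_{t,v}=1$, it equals the product of the vertex parities $Z_{t,v}Z_{t',v}$ over the interior vertices, where $t$ and $t'$ are the two triangles at $v$. Each vertex parity is $-1$ on a covering. The product of $X_e$ along a closed path preserves all vertex parities, so it permutes the coverings. In the prepared state we therefore have
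\begin{equation}
\langle Z_{\rm closed}\rangle=(-1)^{\#\text{enclosed vertices}},\quad
\langle X_{\rm closed}\rangle=1 .
\label{eq:loops}
\end{equation}
The convention for $X_e$ in Ref.~\cite{Farouk} differs by conjugation with $(-1)^{N_{\rm Rb}+N_{\rm Cs}}$. This does not change Eq.~\eqref{eq:loops}, because closed strings conserve the number of dimers in a covering.

An open $X$ string anticommutes with the vertex parity at either end. An open $Z$ string anticommutes with the $X$ loop around the hexagon at either end. Both have zero expectation value.

These relations also limit the speed of any preparation. The following bound adapts the result of Bravyi, Hastings and Verstraete~\cite{BHV} to our open array.

\begin{theorem}\label{thm:lower}
Consider the blockade model, or Eq.~\eqref{eq:H} with a fixed cutoff, and allow individual controls for every atom with $|\Omega_i|\le\Omega_0$. If $\min(L,M)$ is sufficiently large, any evolution that takes $\ket{\psi_0}$ to a state $\ket\psi$ with $|\langle\psi\RVB|^2\ge0.95$ lasts at least $c'\min(L,M)$. The constant $c'>0$ is independent of the size.
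\end{theorem}

The proof is in Appendix~\ref{app:lower}. For $M\ge L$, individual addressing can thus improve the time in Theorem~\ref{thm:main} by at most a constant factor.

\section{Conclusion and Outlook\label{sec:conclusion}}

\textbf{\textit{Conclusion}}. We have shown that a striped Rb-Cs array on the Kagome lattice can be driven by global pulses into an ideal $\mathbb Z_2$ spin liquid. In the blockade model the preparation is exact, the same four sequences work at all sizes, and the duration has the optimal scaling. The state has $\gamma=\ln2$ and closed strings of unit modulus at every scale. It remains exactly reachable with the full vdW interaction. The finite size of spin lakes is therefore a limitation of the protocols used so far, and is not imposed by global control.

\textbf{\textit{Outlook}}. We have proved that the four sequences exist, but we have not computed their pulse areas or the constants $c_0$ and $c_1$. These are fixed control problems on clusters with at most 12 states, which are well suited to numerical optimization. Their solution is needed before the duration can be compared with the Rydberg lifetime. Our constant in Theorem~\ref{thm:vdw}(b) grows rapidly with the cutoff, and Theorem~\ref{thm:vdw}(a) gives no bound on the time. Whether polynomial time suffices with untruncated tails remains open.

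\appendix

\section{Algebra of the global pulses\label{app:algebra}}

We use the following result of control theory~\cite{JS}. Let $\mathfrak g$ be the complex Lie algebra generated by finitely many Hermitian matrices $A_j$. For every Hermitian $A\in\mathfrak g$, the unitary $e^{iA}$ is a finite product of factors $e^{i\theta A_j}$ with real $\theta$.

The algebra $\mathfrak g$ is closed under Hermitian conjugation. If $B,D\in\mathfrak g$ and $D$ is Hermitian, then $\mathfrak g$ also contains the component of $B$ in each eigenspace of $\mathrm{ad}_D=[D,\cdot\,]$. Indeed, that component is a polynomial in $\mathrm{ad}_D$ applied to $B$. Separating transitions in this way is a standard method~\cite{Altafini}.

\textit{Proof of Lemma~\ref{lem:control}.} Work on the direct sum of the five spaces. The generators are $B+B^\dagger$ and the number of dimers, so $B\in\mathfrak g$. Counting configurations gives $B\ket0=\sqrt q\,\ket e$, with $q=1,2,3$ in $\mathcal V_1,\mathcal V_2,\mathcal V_2'$ respectively. In $\mathcal V_3$,
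\begin{equation}
B\ket0=\sqrt2(\ket{e_1}+\ket{e_2}),\qquad B\ket{e_1}=\sqrt2\ket f .
\end{equation}
In $\mathcal V_4$,
\begin{equation}
\begin{gathered}
B\ket0=\sqrt2\ket{e_1}+2\ket{e_2},\\
B\ket{e_1}=\sqrt2(\ket{f_1}+\ket{f_2}),\qquad B\ket{e_2}=\ket{f_2}.
\end{gathered}
\end{equation}
The other basis states are annihilated by $B$. The same counting shows that $B^\dagger$ preserves the five spaces.

The operator $D=[B^\dagger,B]$ conserves the number of dimers. In the two-dimensional spaces it is $\mathrm{diag}(q,-q)$. In the other two,
\begin{align}
D|_{\mathcal V_3}&=(4)\oplus\begin{pmatrix}0&-2\\-2&-2\end{pmatrix}\oplus(-2),\\
D|_{\mathcal V_4}&=(6)\oplus\begin{pmatrix}2&-\sqrt2\\-\sqrt2&-3\end{pmatrix}\oplus\begin{pmatrix}-2&-2\\-2&-3\end{pmatrix}.
\end{align}
The three $2\times2$ blocks have eigenvalues $-1\pm\sqrt5$, $(-1\pm\sqrt{33})/2$ and $(-5\pm\sqrt{17})/2$. In the eigenbasis of $D$, the five spaces have 13 matrix units that add one dimer. Their eigenvalues under $\mathrm{ad}_D$ are
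\begin{equation}
\begin{gathered}
-2,\quad-4,\quad-6,\quad-5\pm\sqrt5,\quad-1\pm\sqrt5,\\
\frac{-13\pm\sqrt{33}}2,\qquad\frac{-4\pm\sqrt{17}\pm\sqrt{33}}2,
\end{gathered}
\end{equation}
with independent signs. These numbers are distinct. Thus every matrix unit that occurs in $B$ with a nonzero coefficient belongs to $\mathfrak g$, and so does its adjoint.

These units connect all basis states within each space. In $\mathcal V_3$ and $\mathcal V_4$, the vector $B\ket0$ is not an eigenvector of $D$, so $\ket0$ is coupled to both one-dimer eigenvectors. Moreover, $B$ maps the one-dimer subspace onto the two-dimer subspace, so each two-dimer eigenvector is coupled to a one-dimer eigenvector. The matrix units on the edges of a connected graph generate all traceless matrices. We can therefore realize any element of $SU(2)^3\times SU(4)\times SU(5)$. Each factor acts transitively on the unit vectors of its space, which proves the lemma.

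\textit{Proof of Lemma~\ref{lem:K}.} Consider all dimer configurations without Cs excitations. By Lemma~\ref{lem:control}, for any $\theta$ there is a Cs sequence that multiplies an empty bowtie with $m$ free tips by $e^{-im\theta}$. Up to an overall phase it acts as $e^{i\theta Q}$, where $Q$ counts the Cs tips covered by Rb dimers. A spoke or a stub contributes $1$ to $Q$, and every other Rb rim contributes $2$.

We thus have the generators $B_{\rm Rb}+B_{\rm Rb}^\dagger$, $N_{\rm Rb}$ and $Q$. Each is a sum of single-cluster terms, which are identical on clusters of the same type. The control problem is therefore posed on $\mathbb C^{12}\oplus\mathbb C^2\oplus\mathbb C^2$, for one bowtie, one border rim and one stub. It does not depend on $L$ or $M$.

The map $\mathrm{ad}_Q$ splits $B_{\rm Rb}$ into $B'$, acting on spokes and stubs, and $B''$, acting on the other rims. Hence $A_{\rm rim}=B''+B''^\dagger\in\mathfrak g$.

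The operator $B'$ is an orthogonal sum of two-level raising operators with couplings $\sqrt q$. Here $q=1$ for a stub, $q=2$ for a bowtie with one excited rim, and $q=4$ for a bowtie with no excited rim. Under commutation with $[B',B'^\dagger]$, the corresponding parts $B'_q$ have the distinct eigenvalues $2q$. So $\mathfrak g$ contains
\begin{equation}
A_{\rm stub}=B_1'+B_1'^\dagger,\qquad J=\tfrac12[B_2',B_2'^\dagger].
\end{equation}

The operators $A_{\rm rim}$, $A_{\rm stub}$ and $J$ preserve $\mathcal D$. On the eight states of a bowtie in $\mathcal D$, let $\Sigma$ replace the excited spoke by the other spoke of its triangle. Let $n$ be the occupation of the opposite rim, and let $\Gamma$ flip this occupation. Then
\begin{equation}
A_{\rm rim}=\Gamma,\qquad J=n\,(1+\Sigma)/2 .
\end{equation}
The element $J'=e^{i\pi A_{\rm rim}/2}Je^{-i\pi A_{\rm rim}/2}$ of $\mathfrak g$ acts there as $(1-n)(1+\Sigma)/2$.

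Of the two operators $K$ of the bowtie, the one on the side of the excited spoke acts as $\Sigma$, and the other acts as $\Gamma$. On a border rim or a stub, $K$ flips the atom and $J=J'=0$. Consequently, on $\mathcal D$,
\begin{equation}
A_{\rm rim}+A_{\rm stub}+2(J+J')=\sum_{\ell,j}K_{\ell,j}+\text{const}.
\end{equation}
The left side is a Hermitian element of $\mathfrak g$, which proves the lemma.

\section{Bound on the interaction shift\label{app:gap}}

We prove Lemma~\ref{lem:gap}. An excited atom $j\sim i$ lies within $2a$ of atom $i$ and contributes at least $h_s^*$. Suppose now that there is no such atom. Set $a=C_s=1$ and $\lambda=C_\times\le1.58$. A cutoff only lowers $h_i$, so we ignore it. We regard the array as part of the infinite striped lattice.

Rotate the lattice so that link $i$ joins $(\pm1,0)$ and its triangle has apex $(0,\sqrt3)$. The vertices are then the points $(x,\sqrt3y)$ with $y$ even and $x$ odd, or with $y$ odd and $x\equiv y-1\pmod 4$. Apart from the two ends of link $i$, those with $r^2<37$ are
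\begin{equation}
\begin{array}{c|ccccccccc}
r^2&3&7&9&13&19&21&25&27&31\\\hline
\text{number}&1&2&2&4&2&4&2&1&2
\end{array}
\end{equation}
The atom on a link $uv$ is at squared distance $(r_u^2+r_v^2)/2-1$ from atom $i$.

First consider the dimers, other than $i$, that touch the five vertices with $r^2=3,7,9$. A dimer on the apex has $r^2=7$. The vertices $(2,-\sqrt3)$ and $(3,0)$ are covered either by their common link, which has $r^2=7$, or by at most two other links, with $r^2\ge9$ and $r^2\ge13$. The second option contributes less, because $\lambda(9^{-3}+13^{-3})<7^{-3}$. The same holds for the mirror image of this pair. The three contributions at $r^2=7$ come from the three triangles adjacent to that of atom $i$. One of them belongs to the same bowtie, and so to the same species. All these dimers thus contribute at most $(1+2\lambda)/343$.

Both ends of every remaining dimer have $r^2\ge13$. By convexity, the dimer $uv$ contributes at most $\lambda[w(r_u)+w(r_v)]/2$, where $w(r)=(r^2-1)^{-3}$. Each vertex is used at most once.

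For $r>1$ the function $w$ is a positive combination of inverse powers of $r$, so it is subharmonic in the plane. Its value at a distant vertex is thus at most its mean over the unit disk around that vertex. These disks do not overlap, and for $r_v^2\ge37$ they lie in $r>5$. Hence
\begin{equation}
\sum_{r_v^2\ge37}w(r_v)\le\frac1\pi\int_{r>5}w\,d^2r=\frac1{1152}.
\end{equation}
Together with the table, this gives
\begin{equation}
\begin{split}
\sum_{r_v^2\ge13}w(r_v)\le{}&\frac4{12^3}+\frac2{18^3}+\frac4{20^3}+\frac2{24^3}+\frac1{26^3}\\
&+\frac2{30^3}+\frac1{1152}<0.00432 .
\end{split}
\end{equation}
We conclude that
\begin{equation}
h_i\le\frac{1+2\lambda}{343}+0.00216\,\lambda<0.01555<\frac1{64}=h_s^* .
\end{equation}

\section{Pulses at finite interaction strength\label{app:vdw}}

\textit{Proof of Theorem~\ref{thm:vdw}(a).} Let $\mathcal G$ be the connected Lie group generated by the exponentials of $iH_{\rm int}$, $i(S_s^++S_s^-)$ and $iN_s$. Its complexified Lie algebra contains $S_s^+$. Since $[H_{\rm int},\sigma_i^+]=h_i\sigma_i^+$, the operator $\tilde B_s$ is a sum of components of $S_s^+$ under $\mathrm{ad}_{H_{\rm int}}$, and it lies in the same algebra. By Theorem~\ref{thm:main} and Lemma~\ref{lem:gap}, some $u\in\mathcal G$ takes $\ket{\psi_0}$ to the target.

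We must still allow for the fact that $H_{\rm int}$ is always on. A right-invariant control system on a compact connected Lie group reaches every element with bounded piecewise constant controls, provided that its drift and control generators generate the Lie algebra~\cite{JS}. A subalgebra of $\mathfrak u(2^N)$ is the direct sum of its center and a compact semisimple algebra. The quotient of $\mathcal G$ by its center is therefore compact, and the result applies to it. Hence some pulse sequence realizes $uz$, with $z$ central in $\mathcal G$. The element $z$ commutes with $N_{\rm Rb}+N_{\rm Cs}$, whose kernel is spanned by $\ket{\psi_0}$. So $z$ multiplies $\ket{\psi_0}$ by a phase, which proves (a).

\textit{Proof of Theorem~\ref{thm:vdw}(b).} All $r_{ij}^2/a^2$ are integers. With the cutoff, all $V_{ij}$ are thus integer multiples of some $\omega>0$, and $h_i/\omega\in\{0,\dots,m-1\}$. Both $\omega$ and $m$ can be chosen independently of the size. The free evolution has period $2\pi/\omega$. We can therefore realize $e^{-itH_{\rm int}}$, for either sign of $t$, by waiting for less than one period. We can realize $e^{i\theta N_s}$ by applying a detuning for a bounded whole number of periods.

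Put $t_k=2\pi k/(m\omega)$. The discrete Fourier expansion $\mathbf 1[h<h_s^*]=\sum_{k=0}^{m-1}\alpha_ke^{i\phi_k}e^{iht_k}$, with $\alpha_k\ge0$, gives
\begin{equation}
\begin{gathered}
\tilde B_s+\tilde B_s^\dagger=\sum_k\alpha_kY_k,\qquad Y_k=E_k(S_s^++S_s^-)E_k^\dagger,\\
E_k=e^{i(t_kH_{\rm int}+\phi_kN_s)}.
\end{gathered}
\end{equation}
Each $Y_k$ is a sum of bounded terms of finite range. By conjugating a rectangular pulse with $E_k$, or by waiting, we realize $e^{-itA}$ exactly, for $t>0$ and
\begin{equation}
A\in\{H_{\rm int}\pm\tfrac12\Omega_0Y_k,\ \pm H_{\rm int}\}.
\label{eq:cone}
\end{equation}
This takes time $t+O(1)$. We call products of such factors admissible.

We next obtain product formulas of any order. The argument is a case of the known controllability of systems on nilpotent groups~\cite{HHL}. Treat $-iH_{\rm int}$ and the $-iY_k$ as free variables. Let $\mathfrak n_p$ be their free real Lie algebra, with all terms of degree above $p$ set to zero. We claim that every element of $\mathfrak n_p$ is the logarithm of an admissible product.

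For $p=1$ this holds because the positive combinations of the generators~\eqref{eq:cone} fill their linear span. Assume the claim for $p-1$, and let $\mathfrak z$ be the part of $\mathfrak n_p$ of degree $p$, which is central. Take $x$ of degree $1$ and $y$ of degree $p-1$. There are admissible products with logarithms $x+z_1$, $y+z_2$, $-x+z_3$ and $-y+z_4$, where $z_j\in\mathfrak z$. The product of their $q$th powers has logarithm $q^2[x,y]+q\sum_jz_j$.

The admissible logarithms in $\mathfrak z$ form a convex cone, since they add under multiplication and scale when all times are rescaled. Letting $q\to\infty$ shows that the closure of this cone contains all $\pm[x,y]$, and these span $\mathfrak z$. A dense convex subset of a finite-dimensional space is the whole space. Any error of degree $p$ can thus be corrected, which proves the claim.

Fix a pulse $e^{-iA_*}$ with $A_*=\theta(\tilde B_s+\tilde B_s^\dagger)$. The claim gives an admissible product $P(t)=\prod_je^{-itA_j}$ that agrees with $e^{-itA_*}$ through order $t^p$. The number of factors and their coefficients do not depend on the size.

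We bound the error as in Ref.~\cite{Childs}. The generator $i\dot PP^\dagger$ is the sum of the $A_j$, each conjugated by the factors to its left. Expand these conjugations one after another to total order $p-1$, with integral remainders. The polynomial part equals $A_*$. The remainder is bounded by $O(t^p)$ times the norms of finitely many nested commutators of $p+1$ operators $A_j$. Each of these has norm $O(N)$, because the ranges are finite. Integration gives
\begin{equation}
\|P(t)-e^{-itA_*}\|=O(Nt^{p+1}).
\end{equation}
Replace each of the $O(L)$ such pulses in Eq.~\eqref{eq:protocol} by $P(1/q)^q$. The total time is $O(Lq)$ and the total error is $O(LNq^{-p})$. Choosing $q$ of order $(LN/\varepsilon)^{1/p}$ proves (b).

\section{Minimal preparation time\label{app:lower}}

We prove Theorem~\ref{thm:lower} with crossing strings, as in the circuit bounds of Refs.~\cite{Haah,Aharonov}. In the bulk, draw two circles of radius $r_0\propto a\min(L,M)$, whose centers are a horizontal distance $r_0$ apart. Let $X$ and $X'$ be off-diagonal strings along the upper and lower halves of the first circle, with common ends. Let $Z$ and $Z'$ be the upper and lower halves of a closed diagonal string along the second circle. After absorbing a sign into $Z'$, Eq.~\eqref{eq:loops} gives
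\begin{equation}
X\RVB=X'\RVB,\qquad Z\RVB=Z'\RVB .
\end{equation}
Exactly one end of $X$ lies inside the second circle, so $X$ anticommutes with $ZZ'$. It is disjoint from $Z'$, and hence $XZ=-ZX$.

Let $U$ be the evolution over time $T$, and put $\rho=r_0/10$. For each of the four strings $O$, let $\bar O$ be its Heisenberg evolution under only those terms of the Hamiltonian that lie in the $\rho$-neighborhood $\mathcal N(O)$ of its support. The Lieb-Robinson bound for bounded finite-range interactions with arbitrary on-site terms~\cite{NSY} gives
\begin{equation}
\|\bar O-U^\dagger OU\|\le\eta:=C\,(r_0/a)\,e^{(vT-\rho)/\xi},
\end{equation}
where $C$, $v$ and $\xi$ do not depend on the size. Define $\mathbb X=\mathcal N(X)\cap\mathcal N(X')$ and $\mathbb Y=\mathcal N(Z)\cap\mathcal N(Z')$. These sets lie near the ends of the respective strings. For large $r_0$, the set $\mathbb X$ is disjoint from $\mathcal N(Z)$, and $\mathbb Y$ is disjoint from $\mathcal N(X)$.

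A fidelity of $0.95$ implies that $U\ket{\psi_0}$ is within $\delta=0.23$ of $\RVB$, up to a phase. Hence $\|(\bar X-\bar X')\ket{\psi_0}\|\le\kappa:=2\delta+2\eta$. The vector $\bar X'\ket{\psi_0}$ has no excitations outside $\mathcal N(X')$. Projecting $\bar X\ket{\psi_0}$ onto such states therefore changes it by at most $\kappa$. The projected vector has no excitations outside $\mathbb X$, so it equals $F_X\ket{\psi_0}$ for some operator $F_X$ on $\mathbb X$ with $\|F_X\|\le1$. In the same way, $\bar Z\ket{\psi_0}$ is within $\kappa$ of $F_Z\ket{\psi_0}$, where $F_Z$ acts on $\mathbb Y$ and $\|F_Z\|\le1$.

Operators with disjoint supports commute. Acting on $\ket{\psi_0}$, we thus have
\begin{equation}
\begin{split}
\bar X\bar Z&\approx\bar XF_Z=F_Z\bar X\approx F_ZF_X\\
&=F_XF_Z\approx F_X\bar Z=\bar ZF_X\approx\bar Z\bar X,
\end{split}
\end{equation}
where each of the four approximations has error at most $\kappa$. On the other hand, $XZ=-ZX$ gives $\|[\bar X,\bar Z]\ket{\psi_0}\|\ge2-4\eta$. It follows that $2\le8\delta+12\eta$, and so $\eta>0.01$. This forces $vT\ge\rho-\xi\ln(100\,Cr_0/a)$, which proves the theorem.

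\end{document}
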